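\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\op}{\mathrm{op}}
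\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\Ai}[1]{\calA_{#1,\infty}}
\newcommand{\As}[1]{\calA^{\mathrm{sc}}_{#1,\infty}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp $A_\infty$ extrapolation for matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $A_\infty$ extrapolation theorem of Cruz-Uribe, Martell and P\'erez to matrix weights. An inequality that holds for all weights in the Nazarov--Treil--Volberg class $\Ai{p_0}$, for one exponent $0<p_0\leq\infty$, holds for every exponent $0<p<\infty$, and also in Lorentz and variable Lebesgue spaces. We find the optimal dependence of the $L^p$ bounds on the weight characteristic. When the exponent is lowered, it contains a logarithm whose power depends on the dimension of the underlying space.

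For the larger class defined by a scalar $A_\infty$ condition in each direction, we show that extrapolation holds precisely when $p\geq p_0$.
\end{abstract}
\maketitle

\section{Introduction}

We prove an $A_\infty$ extrapolation theorem for matrix weights and determine how its constants depend on the weight. To explain the problem, we first recall the scalar theorem and what is known about matrix weights. Terminology not explained here can be found in Section~\ref{sec:prelim}.

The extrapolation theorem of Rubio de Francia \cite{RdF84} says that an inequality which holds in $L^{p_0}$ for all $A_{p_0}$ weights holds in $L^p$ for all $A_p$ weights, $1<p<\infty$. Its sharp quantitative form is due to Dragi\v{c}evi\'c, Grafakos, Pereyra and Petermichl \cite{DGPP05}. Many inequalities that compare two operators, such as those of Coifman--Fefferman and Muckenhoupt--Wheeden, hold for all $0<p<\infty$ and all weights in $A_\infty=\bigcup_qA_q$. To describe this class, we write
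\[
\av{f}{p,Q}:=|Q|^{-\frac1p}\|f\chi_Q\|_{L^p}\quad(0<p\leq\infty),\qquad
\av{f}{0,Q}:=\exp\Big(\frac1{|Q|}\int_Q\log|f|\dd x\Big).
\]
We treat weights as multipliers. By a theorem of Hru\v{s}\v{c}ev \cite{Hr84}, for $0<p<\infty$ we have $w^p\in A_\infty$ exactly when
\[
[w]_{\Ai p}:=\sup_Q\frac{\av{w}{p,Q}}{\av{w}{0,Q}}<\infty.
\]
Cruz-Uribe, Martell and P\'erez \cite{CMP04} proved that these inequalities have their own extrapolation theorem: if $\|wf\|_{L^p}\lesssim\|wg\|_{L^p}$ for all $w\in\Ai p$ and one exponent $0<p<\infty$, then the same is true for every such exponent. This was extended to rearrangement invariant spaces in \cite{CGMP06} and to variable Lebesgue spaces in \cite{CFMP06}.

The matrix $A_p$ classes were introduced by Nazarov and Treil \cite{NT96} and Volberg \cite{Vo97}, and the problem of finding a matrix version of extrapolation theory was posed in \cite{NT96}. For the $A_p$ classes it was solved, in quantitative form, by Bownik and Cruz-Uribe \cite{BC26}. Their theorem has since been extended to product spaces \cite{Vu24}, directional Banach function spaces \cite{Ni24}, variable Lebesgue spaces \cite{NP25} and off-diagonal estimates \cite{CS25}. The survey \cite{CU25} describes these developments. Each of these theorems requires a Muckenhoupt condition, which controls $W$ and $W^{-1}$ in dual norms.

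The papers \cite{NT96,Vo97} also introduced matrix $A_\infty$ classes. We use the formulation of Bu, Hyt\"onen, Yang and Yuan \cite{BHYY23}: a matrix weight $W$ with $|W|_\op\in L^p_\loc$ belongs to $\Ai p$ if
\begin{equation}\label{eq:def}
[W]_{\Ai p}:=\sup_Q\exp\Big(\frac1{|Q|}\int_Q\log\big\langle|W(\cdot)W^{-1}(y)|_\op\big\rangle_{p,Q}\dd y\Big)<\infty.
\end{equation}
In their notation this says that $W^p\in A_{p,\infty}$. We also allow $p=\infty$ in \eqref{eq:def}. Yang, Yuan and Zeng \cite{YYZ26} defined $\Ai\pp$ for variable exponents by the same formula. These classes are now a standard setting for matrix-weighted function spaces, but to our knowledge no extrapolation theorem was available for them. The scalar argument does not carry over. It passes to an $A_q$ class with $q$ large by replacing $f$ and $g$ with small powers, and there is no such operation on vectors that is compatible with a matrix weight.

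We state our results for a general class of expressions. Let $S_d$ be the set of positive definite $d\times d$ matrices over $\F\in\{\R,\C\}$. A \emph{gauge} is a measurable function $F:\R^n\times S_d\to[0,\infty]$ such that $F(x,tA)=tF(x,A)$ for $t>0$. For a matrix weight $W$ we put
\[
F_W(x):=F(x,W(x)).
\]
The basic example is $F(x,A)=|A\vf(x)|$, for which $F_W=|W\vf|$. Other examples are $\sup_{\vu\in K(x)}|A\vu|$, with $K$ a convex-set valued function as in \cite{BC26}, and $(\sum_j|A\vf_j(x)|^q)^{1/q}$. Thus matrix-weighted maximal functions and square functions are included. The following is our main theorem.

\begin{TheoremLetter}\label{thm:A}
Let $0<p_0\leq\infty$, let $\phi:[1,\infty)\to(0,\infty)$ be increasing, and let $F,G$ be gauges such that
\begin{equation}\label{eq:hyp}
\|F_W\|_{L^{p_0}}\leq\phi([W]_{\Ai{p_0}})\|G_W\|_{L^{p_0}}\qquad\text{for all }W\in\Ai{p_0}.
\end{equation}
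Then for all $0<p<\infty$ and all $W\in\Ai p$,
\begin{equation}\label{eq:concl}
\|F_W\|_{L^p}\leq C\phi\big(C\,\Theta([W]_{\Ai p})\big)\|G_W\|_{L^p},
\end{equation}
where $C=C(n,d,p,p_0)$ and
\[
\Theta(t):=\begin{cases}
t^{\frac p{p_0}}&\text{if }p\geq p_0,\\[2pt]
t\,\big(\log(et)\big)^{n(\frac1p-\frac1{p_0})}&\text{if }p<p_0.
\end{cases}
\]
For every $n$, $d$ and $p\neq p_0$, this assertion becomes false if $\Theta$ is replaced by a function that is $o(\Theta(t))$ as $t\to\infty$.
\end{TheoremLetter}

We have not found the quantitative statement in the literature even for $d=1$. As in \cite{BC26}, we apply the hypothesis only to scalar multiples of $W$, which we construct by Rubio de Francia iteration. The operators we iterate are scalar and are built from the reducing operators $\calW_Q$ of $W$. To raise the exponent we use a variant of the auxiliary maximal operator of Christ and Goldberg \cite{CG01,Go03}. The main difficulty is to lower the exponent, and for this we need the next estimate.

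\begin{TheoremLetter}\label{thm:B}
Let $0<p<\infty$, let $W\in\Ai p$, and put $L:=\log(e[W]_{\Ai p})$. For a cube $Q$, let $Q^*$ be the concentric cube with side length $(1+\frac1L)\ell(Q)$. Then every countable collection $\calQ$ of cubes satisfies
\[
\int_{\R^n}\sup_{Q\in\calQ}|W(x)\calW_{Q^*}^{-1}|_\op^p\,\chi_Q(x)\dd x\leq C(n,d,p)\,L^n\Big|\bigcup_{Q\in\calQ}Q\Big|.
\]
\end{TheoremLetter}

Estimates of this type for the dyadic subcubes of a fixed cube go back to Goldberg \cite{Go03}; see also \cite{IM19,FR21,BHYY23}. The usual reduction to finitely many dyadic grids loses a power of the characteristic, so we argue differently. We cut each cube into about $L^{n-1}$ narrow sectors, in the manner of the angular argument in the Besicovitch covering theorem. Sectors pointing in the same direction are essentially nested, and a volume count bounds the overlap of the corresponding stopping cubes by a multiple of $L$. Theorems~\ref{thm:A} and~\ref{thm:B} also yield the sharp bound for the matrix-weighted geometric maximal operator; see Corollary~\ref{cor:geom}.

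The conclusion of Theorem~\ref{thm:A} extends to other function spaces. The case $q=\infty$ of part (ii) gives multiplier weak-type inequalities.

\begin{TheoremLetter}\label{thm:C}
Let $F,G$ be gauges satisfying \eqref{eq:hyp}. Then $\|F_W\|_X\leq C\|G_W\|_X$ in each of the following cases:
\begin{enumerate}[(i)]
\item $X=L^\pp$, where $\pp\in LH(\R^n)$ and $0<p_-\leq p_+<\infty$, and $W\in\Ai\pp$;
\item $X=L^{p,q}$, where $0<p<\infty$ and $0<q\leq\infty$, and $W\in\Ai p$.
\end{enumerate}
The constant depends only on $n$, $d$, $p_0$, $\phi$, $X$ and an upper bound for the characteristic of $W$. If $(F^j,G^j)_j$ is a sequence of pairs satisfying \eqref{eq:hyp} with the same $\phi$, then for $0<s<\infty$ we also have
\[
\Big\|\Big(\sum_j(F^j_W)^s\Big)^{\frac1s}\Big\|_X\lesssim\Big\|\Big(\sum_j(G^j_W)^s\Big)^{\frac1s}\Big\|_X.
\]
\end{TheoremLetter}

There is a second matrix analogue of $A_\infty$ in common use, for instance in the work of Nazarov, Petermichl, Treil and Volberg \cite{NPTV17}. We write $W\in\As p$ if $|W|_\op\in L^p_\loc$ and
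\[
[W]_{\As p}:=\sup_{\vu\neq0}\big[\,|W\vu|\,\big]_{\Ai p}<\infty.
\]
This class contains $\Ai p$, and the two coincide when $d=1$. For $d\geq2$ only half of the extrapolation theorem survives.

\begin{TheoremLetter}\label{thm:D}
Let $0<p_0\leq\infty$ and $0<p<\infty$.
\begin{enumerate}[(i)]
\item If $p\geq p_0$, then \eqref{eq:hyp} implies \eqref{eq:concl} when $\Ai{p_0}$ and $\Ai p$ are replaced throughout by $\As{p_0}$ and $\As p$.
\item If $p<p_0$ and $d\geq2$, then there are gauges $F^N,G^N$ and matrix weights $W_N$, $N\geq2$, such that
\[
\|F^N_W\|_{L^{p_0}}\leq4^{\frac1{p_0}}[W]_{\As{p_0}}^2\|G^N_W\|_{L^{p_0}}\qquad\text{for all $N$ and all }W\in\As{p_0},
\]
whereas $\sup_N[W_N]_{\As p}<\infty$ and $\|F^N_{W_N}\|_{L^p}/\|G^N_{W_N}\|_{L^p}\to\infty$.
\end{enumerate}
\end{TheoremLetter}

Section~\ref{sec:prelim} lists the scalar results that we use. Section~\ref{sec:weights} contains the basic estimates for $\Ai p$ weights. In Section~\ref{sec:max} we bound the auxiliary maximal operator and prove two geometric lemmas. The four theorems are proved in Section~\ref{sec:proofs}.

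Function spaces are taken over $\R^n$, and $d$ is the size of the matrices. Cubes have sides parallel to the axes and are closed, except that dyadic cubes are half-open. A cube is \emph{rational} if its vertices are. The vectors $\ve_1,\dots,\ve_d$ form the standard basis of $\F^d$. The notation $a\lesssim b$ means $a\leq Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. Unless we say otherwise, constants depend only on $n$, $d$ and the exponents involved.

\section{Preliminaries}\label{sec:prelim}

We start with scalar $A_\infty$ weights. The first lemma is the sharp reverse H\"older inequality of Hyt\"onen and P\'erez.

\begin{lemma}[{\cite[Proposition 2.2 and Theorem 2.3]{HP13}}]\label{lem:HP}
There is a constant $\tau_n\geq1$ with the following property. If $0<p<\infty$ and $[w]_{\Ai p}^p\leq K$, then $\av w{p(1+\delta),Q}\leq2^{1/p}\av w{p,Q}$ for all cubes $Q$, where $\delta=(\tau_nK)^{-1}$.
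\end{lemma}

\begin{lemma}[{\cite[Theorem 7.3.3]{Gr14}}]\label{lem:Ainfty}
Let $0<p<\infty$ and let $w\in L^p_\loc$ be positive. The following are equivalent, and the constants in any one of them control those in the others:
\begin{enumerate}[(i)]
\item $[w]_{\Ai p}<\infty$;
\item there are $q>p$ and $C$ such that $\av w{q,Q}\leq C\av w{p,Q}$ for all $Q$;
\item there are $\tau>0$ and $C$ such that $\av w{p,Q}\av{w^{-1}}{\tau,Q}\leq C$ for all $Q$.
\end{enumerate}
\end{lemma}

For $\pp:\R^n\to(0,\infty)$, let $p_-$ and $p_+$ be its infimum and supremum. We write $\pp\in LH(\R^n)$ if there are constants $C$ and $p_\infty$ such that
\[
|p(x)-p(y)|\leq\frac C{\log(e+|x-y|^{-1})},\qquad|p(x)-p_\infty|\leq\frac C{\log(e+|x|)}.
\]
We call $\pp$ \emph{admissible} if in addition $0<p_-\leq p_+<\infty$. In particular, constants $p\in(0,\infty)$ are admissible. We put
\[
\|f\|_{L^\pp}:=\inf\Big\{\lambda>0:\int_{\R^n}\Big|\frac{f(x)}\lambda\Big|^{p(x)}\dd x\leq1\Big\},\qquad
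\av f{\pp,Q}:=\frac{\|f\chi_Q\|_{L^\pp}}{\|\chi_Q\|_{L^\pp}},
\]
and $M_\pp f:=\sup_Q\av f{\pp,Q}\chi_Q$. Thus $M=M_1$ is the Hardy--Littlewood maximal operator, which satisfies $\|M\|_{L^q\to L^q}\leq C(n)q'$ for $1<q<\infty$.

For admissible exponents we have $\|\chi_Q\|_{L^\pp}\approx|Q|^{1/p_Q}$, where $1/p_Q$ is the average of $1/\pp$ over $Q$; see \cite[Section 4.5]{DHHR11}. Together with H\"older's inequality, this gives
\begin{equation}\label{eq:holder}
\av{fg}{\qq,Q}\lesssim\av f{q_1(\cdot),Q}\av g{q_2(\cdot),Q}\qquad\text{if}\quad\frac1\qq=\frac1{q_1(\cdot)}+\frac1{q_2(\cdot)}
\end{equation}
and the three exponents are admissible. Exponents below $1$ are covered by the identity $\||f|^\tau\|_{L^{\pp/\tau}}=\|f\|_{L^\pp}^\tau$.

\begin{lemma}[{\cite[Theorem 7.3.27]{DHHR11}}]\label{lem:Mq}
If $s(\cdot)$ and $t(\cdot)$ are admissible, $t_-\geq1$ and $\inf s(\cdot)/t(\cdot)>1$, then $M_{t(\cdot)}$ is bounded on $L^{s(\cdot)}$.
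\end{lemma}

The next lemma is the reverse H\"older inequality of Cruz-Uribe and Penrod. For the uniformity of the constants, see \cite[Section 3]{NP25}.

\begin{lemma}[{\cite[Theorem 1.1]{CP24}}]\label{lem:CP}
Let $\qq$ be admissible with $q_->1$, and suppose that $\av w{\qq,Q}\av{w^{-1}}{q'(\cdot),Q}\leq K$ for all $Q$. Then there are $\delta>0$ and $C$, depending only on $n$, $\qq$ and $K$, such that $\av w{(1+\delta)\qq,Q}\leq C\av w{\qq,Q}$ for all $Q$.
\end{lemma}

Banach function spaces are assumed to have the Fatou property. Hence $\|f\|_Y$ is the supremum of $\int|fh|$ over the unit sphere of the associate space $Y'$, for every measurable $f$. We use Rubio de Francia iteration in the following form, which applies to all the maximal operators in this paper.

\begin{lemma}\label{lem:RdF}
Let $S$ be a positively homogeneous, countably subadditive operator on nonnegative functions, and suppose that $\|Sh\|_Z\leq B\|h\|_Z$ on a Banach function space $Z$. For each $0\leq h\in Z$ there is $H\geq h$ with $\|H\|_Z\leq2\|h\|_Z$ and $SH\leq2BH$.
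\end{lemma}
\begin{proof}
Take $H:=\sum_{k\geq0}(2B)^{-k}S^kh$.
\end{proof}

\section{\texorpdfstring{$\Ai p$}{A(p,infinity)} weights}\label{sec:weights}

A matrix weight is a measurable map $W:\R^n\to S_d$. Let $\pp$ be admissible and suppose that $|W|_\op\in L^\pp_\loc$. For each cube $Q$, the map $\vu\mapsto\av{|W\vu|}{\pp,Q}$ is a quasi-norm on $\F^d$. By Carath\'eodory's theorem its unit ball is comparable to its convex hull. John's theorem therefore provides a \emph{reducing operator} $\calW_Q\in S_d$ with $|\calW_Q\vu|\approx\av{|W\vu|}{\pp,Q}$; compare \cite{Go03,FR21}. Applying this to the columns of a matrix $A$, we get $|\calW_QA|_\op\approx\av{|WA|_\op}{\pp,Q}$. We write
\[
b_Q(x):=|W(x)\calW_Q^{-1}|_\op,\qquad c_Q(x):=|\calW_QW^{-1}(x)|_\op.
\]
The factors are Hermitian, so their order does not affect these norms. We have
\begin{equation}\label{eq:basic}
b_Qc_Q\geq1,\qquad\av{b_Q}{\pp,Q}\approx1,\qquad\sup_Q\av{c_Q}{0,Q}\approx[W]_{\Ai\pp}.
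\end{equation}
In particular, the negative part of the integrand in \eqref{eq:def} is integrable. Since $|W(x)W^{-1}(y)|_\op\geq|W(x)\vu|/|W(y)\vu|$, we also have
\begin{equation}\label{eq:sc}
[W]_{\As\pp}\leq[W]_{\Ai\pp}.
\end{equation}
The same statements hold for $p=\infty$. For constant exponents both characteristics are at least $1$, by Jensen's inequality.

\begin{lemma}\label{lem:log}
Let $0<p<\infty$, $W\in\Ai p$ and $L:=\log(e[W]_{\Ai p})$.
\begin{enumerate}[(i)]
\item Every cube $R$ satisfies $\av{\log^+b_R}{1,R}\leq C$ and $\av{\log^+c_R}{1,R}\leq L+C$.
\item If $Q\subseteq R$ and $\ell(R)\leq(1+\frac3L)\ell(Q)$, then $\av{c_R}{0,Q}\lesssim[W]_{\Ai p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:basic}, because $\log^+b_R\leq b_R^p/p$ and $\log^+c_R\leq\log c_R+\log^+b_R$. In part (ii) we have $|R|/|Q|\leq1+4^n/L$, and so
\[
\log\av{c_R}{0,Q}\leq\frac{|R|}{|Q|}\av{\log^+c_R}{1,R}\leq\Big(1+\frac{4^n}L\Big)(L+C)\leq L+C'.\qedhere
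\]
\end{proof}

Next we record the higher integrability of $b_Q$. A reverse H\"older inequality for $\Ai\pp$ was also proved in \cite{YYZ26}. We include the short deduction from Lemma~\ref{lem:CP}.

\begin{lemma}\label{lem:RH}
Let $\pp$ be admissible and $[W]_{\As\pp}\leq K$. There are $\delta>0$ and $C$, depending only on $n$, $d$, $\pp$ and $K$, such that
\[
\av{b_Q}{(1+\delta)\pp,Q}\leq C\qquad\text{for all }Q.
\]
If $\pp=p$ is constant, one can take $\delta=(\tau_nK^p)^{-1}$ and $C=C(d,p)$.
\end{lemma}
\begin{proof}
We have $b_Q\leq\sum_i|W\calW_Q^{-1}\ve_i|$ and $\av{|W\calW_Q^{-1}\ve_i|}{\pp,Q}\approx1$. It therefore suffices to prove a reverse H\"older inequality for $w=|W\vu|$, uniformly in $\vu\neq0$. For constant $p$ this is Lemma~\ref{lem:HP}.

In general, let constants depend on $K$. By \eqref{eq:holder}, $[w]_{\Ai{p_-/2}}\lesssim1$. Lemma~\ref{lem:Ainfty} gives $0<\tau\leq p_-/3$, independent of $\vu$, with $\av w{0,Q}\av{w^{-1}}{2\tau,Q}\lesssim1$. Put $\qq:=\pp/\tau$. Then $q'(\cdot)\leq\frac32$, so \eqref{eq:holder} yields
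\[
\av{w^\tau}{\qq,Q}\av{w^{-\tau}}{q'(\cdot),Q}\lesssim\av w{\pp,Q}^\tau\av{w^{-1}}{2\tau,Q}^\tau\lesssim1.
\]
Now apply Lemma~\ref{lem:CP} to $w^\tau$ and take $\tau$-th roots.
\end{proof}

The last lemma of this section tells us which scalar multiples of $W$ lie in the class with another exponent.

\begin{lemma}\label{lem:transfer}
Let $\pp$ be admissible and $0<r\leq\infty$. Let $v$ be a positive function with $\log v\in L^1_\loc$ such that
\begin{equation}\label{eq:transfer}
\av{vb_Q}{r,Q}\leq B\av v{0,Q}\qquad\text{for all }Q.
\end{equation}
Then $[vW]_{\Ai r}\lesssim B[W]_{\Ai\pp}$ and $[vW]_{\As r}\lesssim B[W]_{\As\pp}$. If $\pp$ is constant, the first conclusion still holds when $b_Q$ is replaced in \eqref{eq:transfer} by $b_R$, where $R=R(Q)$ is any cube as in Lemma~\ref{lem:log}(ii).
\end{lemma}
\begin{proof}
For any cube $R$ and $x,y\in Q$,
\[
\big|v(x)W(x)\big(v(y)W(y)\big)^{-1}\big|_\op\leq v(x)b_R(x)\,\frac{c_R(y)}{v(y)}.
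\]
Take the $L^r$ average in $x$ and then the geometric mean in $y$. The result is at most $B\av{c_R}{0,Q}$, which we estimate by \eqref{eq:basic} or Lemma~\ref{lem:log}(ii). For the second conclusion, we use
\[
\av{v|W\vu|}{r,Q}\leq\av{vb_Q}{r,Q}|\calW_Q\vu|\lesssim B[W]_{\As\pp}\av v{0,Q}\av{|W\vu|}{0,Q}.\qedhere
\]
\end{proof}

\section{Maximal operators}\label{sec:max}

For $0<r<p_-$ we define the auxiliary maximal operator
\[
M'_{W,r}h:=\sup_Q\av{b_Q^r\,h}{1,Q}\,\chi_Q.
\]
We bound it by means of the reverse H\"older inequality. For Muckenhoupt weights this method is due to Christ and Goldberg \cite{CG01,Go03}. It was made quantitative by Isralowitz and Moen \cite{IM19}, and its variable exponent form, based on Lemma~\ref{lem:Mq}, is due to Nieraeth and Penrod \cite{NP25}.

\begin{lemma}\label{lem:aux}
Let $\pp$ be admissible, $0<r<p_-$, $s(\cdot):=(\pp/r)'$ and $[W]_{\As\pp}\leq K$. Then $M'_{W,r}$ is bounded on $L^{s(\cdot)}$. If $\pp=p$ is constant, it is also bounded on $L^{s,q}$ for $1\leq q\leq\infty$, and
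\[
\|M'_{W,r}\|_{L^s\to L^s}\lesssim K^{p-r}.
\]
All the bounds depend on $W$ only through $K$.
\end{lemma}
\begin{proof}
Take $\delta$ from Lemma~\ref{lem:RH} and put $t(\cdot):=((1+\delta)\pp/r)'$. By \eqref{eq:holder},
\[
\av{b_Q^rh}{1,Q}\lesssim\av{b_Q}{(1+\delta)\pp,Q}^r\av h{t(\cdot),Q},
\]
so $M'_{W,r}h\leq CM_{t(\cdot)}h$. Moreover,
\[
\frac1{t(\cdot)}-\frac1{s(\cdot)}=\frac{r\delta}{(1+\delta)\pp}.
\]
Hence $\inf s(\cdot)/t(\cdot)>1$, and Lemma~\ref{lem:Mq} applies. For constant $p$, the Lorentz space bounds follow by Marcinkiewicz interpolation. In this case $C$ is independent of $K$, and $(s/t)'\lesssim\delta^{-1}$. Therefore
\[
\|M_t\|_{L^s\to L^s}=\|M\|_{L^{s/t}\to L^{s/t}}^{1/t}\lesssim\delta^{-\frac1t}\leq\delta^{-\frac1s}\delta^{-\delta}\lesssim K^{\frac ps}=K^{p-r}.\qedhere
\]
\end{proof}

The maximal function in Theorem~\ref{thm:B} requires two geometric lemmas. The first replaces the nesting of dyadic cubes. For a cube $Q$, let $I_Q$ be the standard dyadic cube that contains the center of $Q$ and satisfies
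\[
\tfrac18\ell(Q)<\ell(I_Q)\leq\tfrac14\ell(Q).
\]
Then $I_Q$ lies in the concentric cube $\frac12Q$. Let $z_Q$ be the center of $I_Q$. The \emph{parity} of $Q$ is the parity of the integer $\log_2\ell(I_Q)$.

Fix $L\geq1$, and let $Q^*$ be the cube concentric with $Q$ of side length $(1+\frac1L)\ell(Q)$. Cover the sphere $\{|x|_\infty=1\}$ by at most $C(n)L^{n-1}$ nonempty closed subsets of $\ell^\infty$-diameter at most $\frac1{2L}$. Let $\mathcal C_L$ be the collection of closed cones with vertex $0$ that these sets generate. For $\Gamma\in\mathcal C_L$ put
\[
Q_\Gamma:=Q\cap(z_Q+\Gamma),\qquad\text{so that}\qquad Q=\bigcup_{\Gamma\in\mathcal C_L}Q_\Gamma.
\]

\begin{lemma}\label{lem:order}
Let $\Gamma\in\mathcal C_L$. Every finite collection of cubes of the same parity can be listed in such a way that $Q_\Gamma\subseteq P^*$ whenever $P$ precedes $Q$ and $I_P\cap I_Q\neq\emptyset$.
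\end{lemma}
\begin{proof}
Put $r_Q:=\max_{x\in Q_\Gamma}|x-z_Q|_\infty\in(0,\ell(Q)]$. List the cubes by decreasing $\ell(I_Q)$, and those with equal $\ell(I_Q)$ by decreasing $r_Q$. Suppose that $P$ precedes $Q$ and $I_P\cap I_Q\neq\emptyset$. Then $I_Q\subseteq I_P$.

If $I_Q\neq I_P$, the parity assumption gives $\ell(Q)<8\ell(I_Q)\leq2\ell(I_P)\leq\frac12\ell(P)$. The center of $Q$ lies in $\frac12P$, so $Q\subseteq P$.

If $I_Q=I_P$, then $z_Q=z_P=:z$ and $r_Q\leq r_P$. Choose $\omega'\in\Gamma$ with $|\omega'|_\infty=1$ and $z+r_P\omega'\in P$. Any point of $Q_\Gamma$ has the form $z+r\omega$ with $\omega\in\Gamma$, $|\omega|_\infty=1$ and $0\leq r\leq r_P$. By convexity, $z+r\omega'\in P$. Since $|r\omega-r\omega'|_\infty\leq\ell(P)/(2L)$, we conclude that $z+r\omega\in P^*$.
\end{proof}

The second lemma limits the number of times that a sequence of norms can double in some direction.

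\begin{lemma}\label{lem:count}
Let $A\geq1$ and let $\rho,\rho_1,\dots,\rho_N$ be norms on $\F^d$ with $A^{-1}\rho\leq\rho_j\leq A\rho$. Suppose that for each $j\geq2$ there is a vector $\vu_j$ with $\rho_j(\vu_j)>2\max_{i<j}\rho_i(\vu_j)$. Then $N\leq C(d)\log(eA)$.
\end{lemma}
\begin{proof}
Let $K_j$ be the closed unit ball of the norm $\max_{i\leq j}\rho_i$. Normalize $\vu_j$ so that $\max_{i<j}\rho_i(\vu_j)=1$. The set $\frac34\vu_j+\frac14K_j$ lies in $K_{j-1}$ by convexity. On this set $\rho_j>\frac32-\frac14>1$, so it is disjoint from $K_j$. The real dimension of $\F^d$ is at most $2d$, and hence $|K_{j-1}|\geq(1+4^{-2d})|K_j|$. On the other hand, $\{\rho\leq A^{-1}\}\subseteq K_N\subseteq K_1\subseteq\{\rho\leq A\}$. Thus $(1+4^{-2d})^{N-1}\leq A^{4d}$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:B}}
By monotone convergence we may assume that $\calQ$ is finite. After splitting $\calQ$ in two, we may also assume that its cubes have the same parity. As $\mathcal C_L$ contains at most $C(n)L^{n-1}$ cones, it suffices to show for each $\Gamma\in\mathcal C_L$ that
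\begin{equation}\label{eq:cone}
\int_{\R^n}\max_{Q\in\calQ}b_{Q^*}^p\chi_{Q_\Gamma}\dd x\lesssim L\Big|\bigcup_{Q\in\calQ}Q\Big|.
\end{equation}

List the cubes as in Lemma~\ref{lem:order}, and write $P\prec Q$ if $P$ precedes $Q$ and $I_P\cap I_Q\neq\emptyset$. Put $\rho_Q(\vu):=|\calW_{Q^*}^{-1}\vu|$. We go through the list and select $Q$ if there is a vector $\vu\neq0$ such that
\[
\rho_Q(\vu)>2\rho_P(\vu)\qquad\text{for every selected cube }P\prec Q.
\]
In particular, $Q$ is selected if there is no such $P$. Let $\calS$ be the collection of selected cubes.

Suppose that $Q\notin\calS$ and $x\in Q_\Gamma$. Choose a unit vector $\ve$ with $b_{Q^*}(x)=\rho_Q(W(x)\ve)$. Since $Q$ was not selected, there is $P\in\calS$ with $P\prec Q$ and
\[
b_{Q^*}(x)\leq2\rho_P(W(x)\ve)\leq2b_{P^*}(x).
\]
By Lemma~\ref{lem:order}, $x\in P^*$. Using \eqref{eq:basic}, we obtain
\begin{equation}\label{eq:selected}
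\int_{\R^n}\max_{Q\in\calQ}b_{Q^*}^p\chi_{Q_\Gamma}\dd x\leq2^p\sum_{P\in\calS}\int_{P^*}b_{P^*}^p\dd x\lesssim\sum_{P\in\calS}|P|.
\end{equation}

To estimate this sum, let $A:=e^{C_0L}$ and
\[
E_P:=\{y\in I_P:b_{P^*}(y)\leq A,\ c_{P^*}(y)\leq A\}.
\]
We have $|P^*|\leq16^n|I_P|$. By Lemma~\ref{lem:log}(i) and Chebyshev's inequality, we can choose $C_0=C_0(n,d,p)$ so that $|E_P|\geq\frac12|I_P|\gtrsim|P|$ for every $P$.

Fix $y\in\R^n$, and let $P_1,\dots,P_N$ be the selected cubes with $y\in E_{P_j}$, in the order of the list. All the cubes $I_{P_j}$ contain $y$, so $P_i\prec P_j$ for $i<j$. With $\rho(\vu):=|W^{-1}(y)\vu|$ we have
\[
\rho_{P_j}\leq b_{P_j^*}(y)\rho\leq A\rho,\qquad\rho\leq c_{P_j^*}(y)\rho_{P_j}\leq A\rho_{P_j}.
\]
By the selection rule, Lemma~\ref{lem:count} applies and gives $N\lesssim L$. Consequently,
\[
\sum_{P\in\calS}|P|\lesssim\int_{\R^n}\sum_{P\in\calS}\chi_{E_P}\dd y\lesssim L\Big|\bigcup_{Q\in\calQ}Q\Big|.
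\]
Together with \eqref{eq:selected}, this proves \eqref{eq:cone}.\qed

\begin{corollary}\label{cor:N}
In the setting of Theorem~\ref{thm:B}, the operator
\[
N_Wh:=\sup_{Q\text{ rational}}b_{Q^*}^{p/2}\,\av h{1,Q}\,\chi_Q
\]
satisfies $\|N_Wh\|_{L^2}\lesssim L^{n/2}\|h\|_{L^2}$.
\end{corollary}
\begin{proof}
Let $\calQ_\lambda$ be the collection of rational cubes with $\av h{1,Q}>\lambda$. Then
\[
(N_Wh)^2\leq\int_0^\infty2\lambda\sup_{Q\in\calQ_\lambda}b_{Q^*}^p\chi_Q\dd\lambda.
\]
The cubes of $\calQ_\lambda$ lie in $\{Mh>\lambda\}$. Hence Theorem~\ref{thm:B} gives $\|N_Wh\|_{L^2}^2\lesssim L^n\|Mh\|_{L^2}^2\lesssim L^n\|h\|_{L^2}^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We formulate the step that raises the exponent so that it also serves for Theorems~\ref{thm:C} and~\ref{thm:D}.

\begin{proposition}\label{prop:up}
Let $\pp$ be admissible and $0<r<p_-$, and let $F,G$ satisfy \eqref{eq:hyp} with $p_0=r$. Let $W\in\Ai\pp$, and let $Y$ be a Banach function space with $\|M'_{W,r}\|_{Y'\to Y'}\leq B$. Then
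\[
\|F_W^r\|_Y\leq2\,\phi\big(CB^{\frac1r}[W]_{\Ai\pp}\big)^r\|G_W^r\|_Y.
\]
The same holds with the classes $\calA^{\mathrm{sc}}$ in both the hypothesis and the conclusion.
\end{proposition}
\begin{proof}
Let $h\geq0$ with $\|h\|_{Y'}=1$. Lemma~\ref{lem:RdF} gives $H\geq h$ with $\|H\|_{Y'}\leq2$ and
\[
\av{b_Q^rH}{1,Q}\leq2B\essinf_QH\qquad\text{for all }Q.
\]
The left-hand side is positive for large cubes centered at the origin. Thus $H$ is locally bounded below, and $\log H\in L^1_\loc$. The function $v:=H^{1/r}$ satisfies \eqref{eq:transfer} with constant $(2B)^{1/r}$, so $[vW]_{\Ai r}\leq CB^{1/r}[W]_{\Ai\pp}$ by Lemma~\ref{lem:transfer}. Since $F_{vW}=vF_W$ and $G_{vW}=vG_W$,
\[
\int_{\R^n}F_W^rh\dd x\leq\|F_{vW}\|_{L^r}^r\leq\phi([vW]_{\Ai r})^r\int_{\R^n}G_W^rH\dd x\leq2\,\phi([vW]_{\Ai r})^r\|G_W^r\|_Y.
\]
Take the supremum over $h$. For the classes $\calA^{\mathrm{sc}}$, use the second conclusion of Lemma~\ref{lem:transfer}.
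\end{proof}

\begin{proof}[Proof of \eqref{eq:concl}]
Write $[W]:=[W]_{\Ai p}$. There is nothing to prove if $p=p_0$. If $p>p_0$, apply Proposition~\ref{prop:up} with $r=p_0$ and $Y=L^{p/p_0}$. By Lemma~\ref{lem:aux} and \eqref{eq:sc} we may take $B\approx[W]^{p-p_0}$, and then $B^{1/p_0}[W]\approx[W]^{p/p_0}$, as required.

Now let $p<p_0$ and define $s$ by $\frac1s=\frac1p-\frac1{p_0}$. We may assume that $G_W\in L^p$. For $\varepsilon>0$ put $h:=G_W^{p/2}+\varepsilon\chi_{[0,1]^n}$. By Corollary~\ref{cor:N} and Lemma~\ref{lem:RdF}, there is $H\geq h$ with $\|H\|_{L^2}\leq2\|h\|_{L^2}$ such that
\begin{equation}\label{eq:H}
b_{P^*}^{p/2}\av H{1,P}\lesssim L^{\frac n2}H\qquad\text{a.e. on every rational cube }P.
\end{equation}
For large $P$ centered at the origin we have $\av H{1,P}>0$. Also, $\log b_{P^*}\geq-\log^+c_{P^*}$, which is integrable on $P$. Hence $H>0$ a.e. and $\log H\in L^1_\loc$. Put $v:=H^{-2/s}$.

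Given a cube $Q$, choose a rational cube $P\supseteq Q$ with $\ell(P)\leq(1+\frac1L)\ell(Q)$, and set $R:=P^*$. Then $\ell(R)\leq(1+\frac3L)\ell(Q)$ and $\av H{1,P}\geq2^{-n}\av H{0,Q}$. Raising \eqref{eq:H} to the power $2/s$ gives
\[
v\lesssim L^{\frac ns}\,b_R^{-\frac ps}\av v{0,Q}\qquad\text{a.e. on }Q.
\]
Since $1-\frac ps=\frac p{p_0}$, it follows that
\[
\av{vb_R}{p_0,Q}\lesssim L^{\frac ns}\av{b_R}{p,Q}^{p/p_0}\av v{0,Q}\lesssim L^{\frac ns}\av v{0,Q}.
\]
By Lemma~\ref{lem:transfer}, $[vW]_{\Ai{p_0}}\leq CL^{n/s}[W]=C\Theta([W])$.

Finally, $G_W\leq H^{2/p}$, so $G_{vW}\leq H^{2/p_0}$. H\"older's inequality and \eqref{eq:hyp} yield
\[
\|F_W\|_{L^p}\leq\|v^{-1}\|_{L^s}\|F_{vW}\|_{L^{p_0}}\leq\phi\big(C\Theta([W])\big)\|H\|_{L^2}^{\frac2s+\frac2{p_0}}\leq4^{\frac1p}\phi\big(C\Theta([W])\big)\|h\|_{L^2}^{\frac2p}.
\]
Letting $\varepsilon\to0$ proves \eqref{eq:concl}.
\end{proof}

Before turning to optimality we give an application. For scalar weights, the geometric maximal operator is known to be bounded exactly under the $A_\infty$ condition; see \cite{CN98} and the references there.

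\begin{corollary}\label{cor:geom}
Let $0<p\leq\infty$ and $W\in\Ai p$. If $\vf:\R^n\to\F^d$ satisfies $\log^+|\vf|\in L^1_\loc$, then
\[
\Big\|\sup_{Q\text{ rational}}\av{|W(x)\vf|}{0,Q}\,\chi_Q(x)\Big\|_{L^p_x}\lesssim[W]_{\Ai p}\big(\log(e[W]_{\Ai p})\big)^{\frac np}\|W\vf\|_{L^p}.
\]
\end{corollary}
\begin{proof}
Consider the gauges
\begin{equation}\label{eq:geomgauge}
F(x,A):=\sup_{Q\text{ rational}}\av{|A\vf|}{0,Q}\,\chi_Q(x),\qquad G(x,A):=|A\vf(x)|.
\end{equation}
For a.e. $x,y\in Q$ we have $|W(x)\vf(y)|\leq\av{|W(\cdot)W^{-1}(y)|_\op}{\infty,Q}\|W\vf\|_{L^\infty}$. Taking the geometric mean in $y$ gives \eqref{eq:hyp} with $p_0=\infty$ and $\phi(t)=t$. Now apply \eqref{eq:concl}.
\end{proof}

\begin{proof}[Proof that $\Theta$ is optimal]
In each of the two cases we find a function $\phi$ such that $\phi(t)/t^\alpha$ is nondecreasing for some $\alpha>0$, together with gauges satisfying \eqref{eq:hyp} and weights $W=wI$ for which
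\begin{equation}\label{eq:lower}
\frac{\|F_W\|_{L^p}}{\|G_W\|_{L^p}}\gtrsim\phi\big(\Theta([w]_{\Ai p})\big)
\end{equation}
and the left-hand side tends to infinity. Then $[w]_{\Ai p}\to\infty$ by \eqref{eq:concl}. If $\widetilde\Theta=o(\Theta)$, then $\phi(C\widetilde\Theta)=o(\phi(\Theta))$, so \eqref{eq:concl} cannot hold with $\widetilde\Theta$.

\emph{The case $p>p_0$.} Let $Q_0:=(0,1)^n$ and put
\[
G(x,A):=|A\ve_1|\chi_{Q_0}(x),\qquad F(x,A):=G(x,A)\log(1/x_1).
\]
We have $\|\log(1/x_1)\|_{L^q(Q_0)}\lesssim1+q$. H\"older's inequality, \eqref{eq:sc} and Lemma~\ref{lem:HP}, applied to $|W\ve_1|$, therefore give \eqref{eq:hyp} with $\phi(t)=Ct^{p_0}$. For $0<\varepsilon<1$ let $w(x)^p:=|x_1|^{\varepsilon-1}$. Then $[w]_{\Ai p}^p\leq[w^p]_{A_1}\lesssim\varepsilon^{-1}$, while the left-hand side of \eqref{eq:lower} equals $c(p)\varepsilon^{-1}$. This proves \eqref{eq:lower}.

\emph{The case $p<p_0$.} By Corollary~\ref{cor:geom}, the gauges \eqref{eq:geomgauge} satisfy \eqref{eq:hyp} with $\phi(t)=Ct(\log(et))^{n/p_0}$. Note that $\phi(\Theta(t))\approx t(\log(et))^{n/p}$. Let
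\[
\sigma(x):=x_1+\dots+x_n,\qquad w:=|\sigma|^a\quad(a\geq1).
\]
For a cube $Q$ with center $x_Q$, put
\[
\tau_Q:=\frac{|\sigma(x_Q)|}{\ell(Q)},\qquad m_Q:=\max_Q|\sigma|=\Big(\tau_Q+\frac n2\Big)\ell(Q),\qquad\kappa_Q:=\frac{m_Q}{\av\sigma{0,Q}}.
\]
The number $\kappa_Q$ is a continuous function of $\tau_Q\in[0,\infty)$ alone. It exceeds $1$ and tends to $1$ as $\tau_Q\to\infty$. Hence it attains a maximum $\kappa>1$ at some value $\tau'$, and there is $\tau''$ such that $\kappa_Q\leq\sqrt\kappa$ whenever $\tau_Q\geq\tau''$.

If $\tau_Q\leq\tau''$, then for every $\varepsilon>0$
\[
|\{x\in Q:|\sigma(x)|>(1-\varepsilon)m_Q\}|\leq2(\varepsilon m_Q)^n\lesssim\varepsilon^n|Q|,
\]
because this set lies within $\ell^\infty$-distance $\varepsilon m_Q$ of two opposite vertices of $Q$. Using $y^{ap}\leq e^{-ap(1-y)}$, we obtain
\[
\frac1{|Q|}\int_Q\Big(\frac{|\sigma|}{m_Q}\Big)^{ap}\dd x\lesssim\int_0^\infty ap\,e^{-ap\varepsilon}\varepsilon^n\dd\varepsilon\lesssim a^{-n}.
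\]
Thus $\av w{p,Q}/\av w{0,Q}\lesssim\kappa^aa^{-n/p}$ for these cubes. For the remaining cubes this quotient is at most $\kappa^{a/2}$. Consequently $[w]_{\Ai p}\lesssim\kappa^aa^{-n/p}$, and $\phi(\Theta([w]_{\Ai p}))\lesssim\kappa^a$.

Let $\vf:=w^{-1}\chi_{[-3,2]^n}\ve_1$, so that $\|G_W\|_{L^p}=5^{n/p}$. For $x\in(0,1)^n$, consider the cube $Q=x+[-\ell,0]^n$ with $\ell:=\sigma(x)/(\tau'+\frac n2)\leq2$. It has $\tau_Q=\tau'$ and $m_Q=\sigma(x)$, so $w(x)\av{|\vf|}{0,Q}=\kappa^a$. Approximating $Q$ from outside by rational cubes, we find that $F_W\geq\kappa^a$ on $(0,1)^n$. This proves \eqref{eq:lower}. It also shows that the bound in Corollary~\ref{cor:geom} is sharp for $0<p<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
In case (i) let $r:=p_-/2$ and $Y:=L^{\pp/r}$. In case (ii) let $r:=\min\{p,q\}/2$ and $Y:=L^{p/r,q/r}$, with an equivalent Banach function norm. Then $\|f\|_X^r\approx\||f|^r\|_Y$. Up to equivalence of norms, $Y'$ is $L^{(\pp/r)'}$ in the first case and $L^{(p/r)',(q/r)'}$ in the second. By \eqref{eq:sc} and Lemma~\ref{lem:aux}, $M'_{W,r}$ is bounded on $Y'$. By Theorem~\ref{thm:A}, \eqref{eq:hyp} holds with $r$ in place of $p_0$ and with a new increasing function $\phi$. Proposition~\ref{prop:up} now gives $\|F_W\|_X\leq C\|G_W\|_X$.

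For the last assertion, apply \eqref{eq:concl} with $p=s$ to each pair, take $s$-th powers and sum over $j$. This shows that the gauges $(\sum_j(F^j)^s)^{1/s}$ and $(\sum_j(G^j)^s)^{1/s}$ satisfy \eqref{eq:hyp} with $p_0=s$ and a new $\phi$. The first part of the theorem applies to them.\qed

\subsection{Proof of Theorem~\ref{thm:D}}
For $p>p_0$, part (i) follows from Lemma~\ref{lem:aux} and the last sentence of Proposition~\ref{prop:up}, with $r=p_0$ and $Y=L^{p/p_0}$. The case $p=p_0$ is trivial.

We turn to part (ii). Fix $\beta$ and $q$ with
\[
\frac1{p_0}<\beta<\frac1q<\frac1p.
\]
Implicit constants may depend on these exponents, but not on $N$. For an interval $I$ and $r\in\{p,q\}$, let $\omega_r(f,I):=\inf_{c\in\C}\av{f-c}{r,I}$. We build a function of Weierstrass type that has high peaks at every scale and satisfies $\omega_q\lesssim\omega_p$.

\emph{Step 1: a single scale.} Let $\psi(x):=(\dist(x,\Z)+\frac1N)^{-\beta}$ for $x\in\R$. We claim that
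\begin{equation}\label{eq:psi}
\omega_p(\psi,I)\approx\omega_q(\psi,I)\gtrsim\min\{|I|,1\},\qquad\text{and}\qquad\omega_q(\psi,I)\lesssim1\ \text{ if }|I|\geq1.
\end{equation}
The map $x\mapsto\dist(x,\Z)+\frac1N$ sends normalized Lebesgue measure on $I$ to a measure comparable to normalized Lebesgue measure on an interval $[a,b]\subset(0,1]$, with $b-a\approx\min\{|I|,1\}$. So it suffices to show that
\[
\omega_r(y^{-\beta},[a,b])\approx b^{-\beta-1}(b-a),\qquad r\in\{p,q\}.
\]
The lower bound holds because $y^{-\beta}$ is monotone with slope at least $\beta b^{-\beta-1}$ in absolute value. The upper bound follows from the mean value theorem if $a\geq b/2$. If $a<b/2$, it follows from $\av{y^{-\beta}}{r,[a,b]}\lesssim b^{-\beta}$, which holds since $r\beta<1$.

\emph{Step 2: all scales.} Let $\Lambda$ be an upper bound for $\psi$ and for its Lipschitz constant. Let $m$ be a multiple of $N$, so large that $\varepsilon:=2\Lambda/m\leq\frac12$ is small enough for the estimates below. Define
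\[
\psi_k(x):=m^{-k}\psi(m^{2k}x),\qquad\Psi:=\sum_{k\geq0}\psi_k.
\]
The sum $\sum_{j<k}\psi_j$ has Lipschitz constant at most $\varepsilon m^k$, and $0\leq\sum_{j>k}\psi_j\leq\varepsilon m^{-k}$. Hence for each interval $J$ of length $m^{-2k}$ there is a real number $\gamma_J$ such that
\begin{equation}\label{eq:local}
|\Psi-\gamma_J-\psi_k|\leq2\varepsilon m^{-k}\qquad\text{on }J.
\end{equation}
By \eqref{eq:psi}, it follows that $\omega_p(\Psi,J)\gtrsim m^{-k}$ if $\varepsilon$ is small.

Given an interval $I$, let $k\geq0$ be the least integer with $|I|\geq m^{-2k}$. Write $\Psi=\Psi_1+\Psi_2$, where $\Psi_1:=\sum_{j<k}\psi_j$. At least half of $I$ can be tiled by intervals of length $m^{-2k}$, so $\omega_p(\Psi,I)\gtrsim m^{-k}$. Using \eqref{eq:psi} again, we get
\[
\omega_q(\Psi_2,I)\lesssim m^{-k}\lesssim\omega_p(\Psi,I).
\]
If $k=0$, then $\Psi_1=0$. If $k\geq1$, then $|I|<m^{-2(k-1)}$, and \eqref{eq:psi} gives
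\[
\omega_p(\psi_{k-1},I)\approx\omega_q(\psi_{k-1},I)\gtrsim m^{k-1}|I|.
\]
The function $\Psi_1-\psi_{k-1}$ varies by at most $\varepsilon m^{k-1}|I|$ on $I$. For small $\varepsilon$ we therefore have
\[
\omega_q(\Psi_1,I)\lesssim\omega_p(\Psi_1,I)\lesssim\omega_p(\Psi,I)+\omega_p(\Psi_2,I)\lesssim\omega_p(\Psi,I).
\]
In both cases $\omega_q(\Psi,I)\lesssim\omega_p(\Psi,I)$.

Choose $c_0$ with $\av{\Psi-c_0}{q,I}\leq2\omega_q(\Psi,I)$. For every $c\in\C$ we then have $\av{\Psi-c_0}{q,I}\lesssim\av{\Psi-c}{p,I}$, and hence also $|c-c_0|\lesssim\av{\Psi-c}{p,I}$. Thus
\begin{equation}\label{eq:PsiRH}
\av{\Psi-c}{q,I}\lesssim\av{\Psi-c}{p,I}\qquad\text{for all intervals $I$ and all }c\in\C.
\end{equation}

\emph{Step 3: the weight.} Define $W_N(x)\in S_d$ by
\[
|W_N(x)\vu|^2=|u_1+\Psi(x_1)u_2|^2+m^{-2N}\sum_{i=2}^d|u_i|^2.
\]
If $u_2=0$, then $|W_N\vu|$ is constant. Otherwise, since $\Psi$ is real, $|W_N(x)\vu|=|u_2||\Psi(x_1)-c|$ for some $c\in\C\setminus\R$. By \eqref{eq:PsiRH} and Lemma~\ref{lem:Ainfty}, $\sup_N[W_N]_{\As p}<\infty$.

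\emph{Step 4: the gauges.} For $0\leq k<N$, let $\calQ_k$ be the partition of $[0,1]^n$ into cubes of side length $m^{-2k}$, and let $\calQ:=\bigcup_k\calQ_k$. For $Q\in\calQ_k$ with projection $J$ onto the first axis, put
\[
\vu_Q:=m^k(\ve_2-\gamma_J\ve_1),\qquad E_Q:=\{x\in Q:\dist(m^{2k}x_1,\Z)\geq\tfrac14\},
\]
so that $|E_Q|=\frac12|Q|$. Define
\[
F^N(x,A):=\big\|\big(|A\vu_Q|\chi_Q(x)\big)_{Q\in\calQ}\big\|_{\ell^{p_0}},\qquad
G^N(x,A):=\big\|\big(|A\vu_Q|\chi_{E_Q}(x)\big)_{Q\in\calQ}\big\|_{\ell^{p_0}}.
\]
Every scalar weight $w\in\Ai{p_0}$ satisfies
\[
\av w{p_0,Q}^2\leq[w]_{\Ai{p_0}}^2\av w{0,E_Q}\av w{0,Q\setminus E_Q}\leq2^{\frac1{p_0}}[w]_{\Ai{p_0}}^2\av w{p_0,E_Q}\av w{p_0,Q}.
\]
Hence $\|w\chi_Q\|_{L^{p_0}}\leq4^{1/p_0}[w]_{\Ai{p_0}}^2\|w\chi_{E_Q}\|_{L^{p_0}}$. Applying this to $w=|W\vu_Q|$ and taking the $\ell^{p_0}$ norm over $Q$, we obtain the asserted inequality for all $W\in\As{p_0}$.

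On the other hand, \eqref{eq:local} shows that for $Q\in\calQ_k$,
\[
\big||W_N(x)\vu_Q|-\psi(m^{2k}x_1)\big|\leq2\qquad\text{for }x\in Q.
\]
On $E_Q$ we have $\psi(m^{2k}x_1)\leq4^\beta$, so $\|G^N_{W_N}\|_{L^p}\lesssim N^{1/p_0}$. Let $B_k$ be the set of $x\in[0,1)^n$ for which the fractional part of $m^{2k}x_1$ is less than $\frac1N$. Since $N$ divides $m^2$, the sets $B_0,\dots,B_{N-1}$ are determined by different digits of $x_1$ in base $m^2$. They are therefore independent, each of measure $\frac1N$, and their union has measure at least $1-e^{-1}$. On this union $F^N_{W_N}\geq(N/2)^\beta-2$. For large $N$ we conclude that
\[
\frac{\|F^N_{W_N}\|_{L^p}}{\|G^N_{W_N}\|_{L^p}}\gtrsim N^{\beta-\frac1{p_0}},
\]
which tends to infinity.\qed

\end{document}
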